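\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\cal C}}
\newcommand{\al}{\boldsymbol{\alpha}}

\begin{document}

\title{\bf Identifiability under copula based dependent censoring: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a survival time $T$ be right censored by a time $C$ on which it may depend, and let the copula and both margins of $(T,C)$ be parametric. The main theorem of Czado and Van Keilegom (2021) states that this model is identified under two conditions on the tails. We show that the theorem is false as stated, so that no proof at full strength exists: both conditions can hold while the observed distribution does not depend on the copula parameter at all. We then derive the exact statement from a single identity. The two conditions identify the margins, and they identify the whole model if and only if the copulas can be told apart along the curve traced by the margins. For the Frank, Gumbel, Gaussian and Clayton families the original statement is true. We obtain it from one tail limit instead of two, followed by Rolle's theorem. The same argument covers the Clayton model that was originally treated by a separate series expansion.
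\end{abstract}

\section{Introduction} \label{sect1}

Under right censoring one observes only the smaller of a survival time $T$ and a censoring time $C$, and which of the two it is. These data do not determine the joint distribution of $T$ and $C$ (Tsiatis, 1975), even when both margins are known (Crowder, 1991). Some restriction is therefore needed. N\'adas (1971) and Basu and Ghosh (1978) work with specific bivariate laws such as the normal. Zheng and Klein (1995) and Rivest and Wells (2001) take the copula as known and recover the margins, while Schwarz, Jongbloed and Van Keilegom (2013) take the margins as known and ask when the copula can be recovered. Czado and Van Keilegom (2021), henceforth CVK, let the copula and both margins be unknown members of parametric families. Their Theorem 3.1 asserts that two tail conditions, (C1) and (C2), identify all parameters. Later extensions of their model, such as those of Crommen, Beyhum and Van Keilegom (2025) and Chen and Gui (2026), include an explicit further condition on the copula parameter.

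Our aim is to prove the theorem of CVK as simply as possible. It cannot be proved as printed, because it is false. After identifying the margins, CVK find that two candidate copulas agree at $(F_T(t),F_C(t))$ for all $t$, and conclude from the uniqueness of the copula that they are equal. Uniqueness, however, requires agreement at $(F_T(t),F_C(c))$ for all pairs $(t,c)$, and the data supply only $t=c$. We give counterexamples, and we prove the theorem in every case in which its conclusion is true, namely under an additional condition (C3) that is also necessary. The proof uses one identity twice, first dividing and then cancelling. For the four copula families studied by CVK no additional condition is needed, and half of (C2) can be dropped. One tail limit gives one margin, and Rolle's theorem then gives the copula parameter and the other margin together.

The idea of reading a margin off a tail is due to CVK, and we only compress it. Condition (C3) is the criterion of Schwarz et al.\ (2013, Theorem 2.1) for known margins, and our counterexamples adapt their device of perturbing a copula away from the curve (their Theorem 2.2). The hypothesis under which we apply Rolle's theorem is a strict form of the ordering by regression dependence of Yanagimoto and Okamoto (1969); see also Joe (1997). Han and Vytlacil (2017) use such an ordering for identification in binary response models. We are not aware of an earlier statement that the theorem of CVK fails, or of our Lemma \ref{rolle}. None of the cited results is used in the proofs. Theorem numbers refer to arXiv versions, and we have not examined the journal version of CVK.

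Section \ref{sect2} sets up the model, Section \ref{sect3} states the results, and Section \ref{sect4} contains some closing remarks. Every proof is given in full in the Appendix.

\section{The model and notation} \label{sect2}

Let $T$ and $C$ be positive random variables, of which we observe $Y=\min(T,C)$ and $\Delta=I(T\le C)$. The model is
\begin{align} \label{model}
P(T\le t,\,C\le c)=\C_\theta\big(F_{T,\theta_T}(t),F_{C,\theta_C}(c)\big),
\end{align}
with parameter $\al=(\theta,\theta_T,\theta_C)\in\Theta\times\Theta_T\times\Theta_C$. As in CVK, the margins have densities $f_{T,\theta_T}$ and $f_{C,\theta_C}$ (one fixed version for each distribution), the copula $\C_\theta$ has a density, and its conditional distribution functions are the partial derivatives
$$ h_{C|T,\theta}(v|u)=\frac{\partial}{\partial u}\C_\theta(u,v), \qquad h_{T|C,\theta}(u|v)=\frac{\partial}{\partial v}\C_\theta(u,v), \qquad 0<u,v<1. $$
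Put $u_t=F_{T,\theta_T}(t)$ and $v_t=F_{C,\theta_C}(t)$. We assume that $0<u_t,v_t<1$ for all $t>0$. This is implicit in condition (C1) below, whose density ratios must be defined near $0$ and near $\infty$.

The outcome $(Y,\Delta)=(t,1)$ means that $T=t$ and $C\ge t$. Conditioning on $T$, and likewise on $C$ when $\Delta=0$, gives the density of the observations:
\begin{align} \label{dens}
\begin{split}
f_{Y,\Delta,\al}(t,1)&=f_{T,\theta_T}(t)\,\{1-h_{C|T,\theta}(v_t|u_t)\},\\
f_{Y,\Delta,\al}(t,0)&=f_{C,\theta_C}(t)\,\{1-h_{T|C,\theta}(u_t|v_t)\}.
\end{split}
\end{align}
Call $\al_1=(\theta_1,\theta_{T1},\theta_{C1})$ and $\al_2=(\theta_2,\theta_{T2},\theta_{C2})$ \emph{equivalent} if $f_{Y,\Delta,\al_1}\equiv f_{Y,\Delta,\al_2}$. Following CVK, the model is \emph{identified} if equivalent vectors are equal.

\section{Identifiability} \label{sect3}

The two conditions of CVK are as follows, with their min--max formulation of the second one written out.
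\begin{itemize}
\item[(C1)] For each $a\in\{0,\infty\}$, the ratio $f_{T,\theta_{T1}}(t)/f_{T,\theta_{T2}}(t)$ tends to $1$ as $t\to a$ if and only if $\theta_{T1}=\theta_{T2}$. The same holds for the densities of $C$.
\item[(C2)] (a) For some $a\in\{0,\infty\}$, $\lim_{t\to a}h_{T|C,\theta}(u_t|v_t)=0$ for all $\al$.\\
(b) For some $a\in\{0,\infty\}$, $\lim_{t\to a}h_{C|T,\theta}(v_t|u_t)=0$ for all $\al$.
\end{itemize}
Theorem 3.1 of CVK claims that (C1) and (C2) imply identifiability. The correct statement is the following.

\begin{Theorem} \label{main}
Suppose that (C1) and (C2) hold. Then equivalent vectors have the same $\theta_T$ and the same $\theta_C$. Moreover, model (\ref{model}) is identified if and only if
\begin{itemize}
\item[(C3)] for all $(\theta_T,\theta_C)$ and all $\theta_1\ne\theta_2$, at least one of the functions
$$ f_{T,\theta_T}(t)\,(h_{C|T,\theta_1}-h_{C|T,\theta_2})(v_t|u_t), \qquad f_{C,\theta_C}(t)\,(h_{T|C,\theta_1}-h_{T|C,\theta_2})(u_t|v_t) $$
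is not identically zero on $t>0$.
\end{itemize}
\end{Theorem}

For positive marginal densities, (C3) says that the gradients of $\C_{\theta_1}$ and $\C_{\theta_2}$ differ somewhere on the curve $t\mapsto(u_t,v_t)$. The next result shows that this does not follow from (C1) and (C2). In the first example identification fails at every parameter value. In the second the copulas are polynomials and the marginal family need not be restricted.

\begin{Theorem}{\bf [Counterexamples]} \label{counter}
Let $\C_\theta(u,v)=uv+\theta g(u,v)$ with $|\theta|<1/3$, and consider the following two models.
\begin{itemize}
\item[(i)] $g(u,v)=b(u)\,b(1-v)$, where $b(u)=u\max(1-3u,0)^2$, and $T$ and $C$ are exponential with rates $\lambda_T,\lambda_C\in(1,2)$.
\item[(ii)] $g(u,v)=uv(1-u)(1-v)(u-v)^2$, and both margins range over one family satisfying (C1), for instance all exponential distributions.
\end{itemize}
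In both models the $\C_\theta$ are distinct copulas with continuous positive densities, and (C1) and (C2) hold. Yet $f_{Y,\Delta,\al}$ does not depend on $\theta$, for all $(\lambda_T,\lambda_C)$ in (i), and whenever $\theta_T=\theta_C$ in (ii).
\end{Theorem}

We now turn to a condition that involves the copula family alone. It asks that two conditional distribution functions, viewed as functions of the conditioning value, meet at most once.
\begin{itemize}
\item[(C4)] For $(\theta_1,v_1)\neq(\theta_2,v_2)$ in $\Theta\times(0,1)$, the equation $h_{C|T,\theta_1}(v_1|s)=h_{C|T,\theta_2}(v_2|s)$ has at most one solution $s\in(0,1)$.
\end{itemize}
Under this condition one margin determines everything else.

\begin{Lemma} \label{rolle}
Suppose that (C4) holds. If $\al_1$ and $\al_2$ are equivalent and $\theta_{T1}=\theta_{T2}$, then $\theta_1=\theta_2$ and $F_{C,\theta_{C1}}=F_{C,\theta_{C2}}$.
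\end{Lemma}

In particular, (C4) implies (C3) for any margins. The families studied by CVK are
\begin{align*}
&\mbox{Frank } (\theta\ne0): && \C_\theta(u,v)=-\theta^{-1}\log\big\{1+(e^{-\theta u}-1)(e^{-\theta v}-1)/(e^{-\theta}-1)\big\},\\
&\mbox{Gaussian } (|\theta|<1): && \C_\theta(u,v)=\Phi_\theta(\Phi^{-1}(u),\Phi^{-1}(v)),\\
&\mbox{Clayton } (\theta>0): && \C_\theta(u,v)=(u^{-\theta}+v^{-\theta}-1)^{-1/\theta},\\
&\mbox{Gumbel } (\theta\ge1): && \C_\theta(u,v)=\exp\big[-\{(-\log u)^\theta+(-\log v)^\theta\}^{1/\theta}\big],
\end{align*}
where $\Phi$ is the standard normal distribution function and $\Phi_\theta$ is its bivariate version with correlation $\theta$.

\begin{Theorem}{\bf [Frank, Gaussian, Clayton and Gumbel copula]} \label{four}
Each of these four families satisfies (C4). For each of them, model (\ref{model}) is identified under (C1) and either one of (C2a) and (C2b).
\end{Theorem}

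So the statement of CVK holds for all four families, under weaker hypotheses than theirs. The Clayton copula violates (C2), and CVK treat it separately in their Theorem 3.4, by comparing series whose coefficients themselves depend on $t$. Here that result needs no expansion.

\begin{Theorem}{\bf [Clayton copula]} \label{clay}
Let $\C_\theta$ be the Clayton copula with $\theta>0$. Suppose that (C1) holds and that, for each $(\theta_T,\theta_C)$, the ratio $u_t/v_t$ tends to $0$ or to $\infty$ as $t\to0$. Then model (\ref{model}) is identified.
\end{Theorem}

\section{Discussion and future research} \label{sect4}

Under (C2b), the proof of Theorem \ref{four} uses (C1) for the densities of $C$ only to pass from $F_C$ to $\theta_C$. The distribution of $C$ may therefore be left unspecified. As an example, take a Frank copula and a Weibull margin for $T$. Formula (\ref{frank}) below gives (C2b) at $a=0$ for any margins, and the Weibull density behaves like $\lambda\rho t^{\rho-1}$ near $0$, which determines $(\lambda,\rho)$. Hence $\lambda$, $\rho$, $\theta$ and the whole function $F_C$ are identified. Related results with a single parametric margin are given by Wang (2023), Crommen et al.\ (2025) and Chen and Gui (2026). Schwarz et al.\ (2013, Section 3) treat one known margin when $Y$ and $\Delta$ are independent, an assumption that Lemma \ref{rolle} does not need.

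Condition (C1) also calls for some care. Contrary to Theorem 3.2 of CVK, it fails for the log-Student-$t$ family. If two members differ only in their locations $\mu_1\ne\mu_2$, the ratio of their densities is
$$ \Big\{\frac{\nu\sigma^2+(\log t-\mu_2)^2}{\nu\sigma^2+(\log t-\mu_1)^2}\Big\}^{(\nu+1)/2}, $$
which tends to $1$ at both ends. Such a family can still serve as the unspecified margin above.

Finally, Lemma \ref{rolle} recovers $\theta$ and $v_t$ from two numbers observed at one time point, so it is suited to families with one parameter. For larger families (C3) remains the exact criterion, and convenient ways of checking it would be useful.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Basu, A.P. and Ghosh, J.K. (1978). Identifiability of the multinormal and other distributions under competing risks model. \emph{J. Multivariate Anal.} 8, 413--429.

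Chen, M. and Gui, W. (2026). Copula-based dependent censoring with a partially activated Marshall--Olkin common shock. arXiv:2612.01691.

Crommen, G., Beyhum, J. and Van Keilegom, I. (2025). Estimation of the complier causal hazard ratio under dependent censoring. arXiv:2504.02096.

Crowder, M. (1991). On the identifiability crisis in competing risks analysis. \emph{Scand. J. Statist.} 18, 223--233.

Czado, C. and Van Keilegom, I. (2021). Dependent censoring based on copulas. arXiv:2104.06872. Journal version: Dependent censoring based on parametric copulas, \emph{Biometrika} 110 (2023), 721--738.

Han, S. and Vytlacil, E.J. (2017). Identification in a generalization of bivariate probit models with dummy endogenous regressors. \emph{J. Econometrics} 199, 63--73.

Joe, H. (1997). \emph{Multivariate Models and Dependence Concepts}. Chapman \& Hall, London.

N\'adas, A. (1971). The distribution of the identified minimum of a normal pair determines the distribution of the pair. \emph{Technometrics} 13, 201--202.

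Rivest, L.-P. and Wells, M.T. (2001). A martingale approach to the copula-graphic estimator for the survival function under dependent censoring. \emph{J. Multivariate Anal.} 79, 138--155.

Schwarz, M., Jongbloed, G. and Van Keilegom, I. (2013). On the identifiability of copulas in bivariate competing risks models. \emph{Canad. J. Statist.} 41, 291--303. arXiv:1301.2212.

Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. \emph{Proc. Natl. Acad. Sci. USA} 72, 20--22.

Wang, A. (2023). The identifiability of copula models for dependent competing risks data with exponentially distributed margins. \emph{Statist. Sinica} 33, 983--1001.

Yanagimoto, T. and Okamoto, M. (1969). Partial orderings of permutations and monotonicity of a rank correlation statistic. \emph{Ann. Inst. Statist. Math.} 21, 489--506.

Zheng, M. and Klein, J.P. (1995). Estimates of marginal survival for dependent competing risks based on an assumed copula. \emph{Biometrika} 82, 127--138.
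\par\endgroup

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

\noindent
{\bf Proof of Theorem \ref{main}.} Let $f_j(t)$ and $h_j(t)$ denote $f_{T,\theta_T}(t)$ and $h_{C|T,\theta}(v_t|u_t)$ computed under $\al_j$. By (\ref{dens}), $\al_1$ and $\al_2$ are equivalent exactly when
\begin{align} \label{key}
f_1(1-h_1)\equiv f_2(1-h_2)
\end{align}
and the same identity holds with $T$ and $C$ interchanged.

Suppose that they are equivalent. At the endpoint given by (C2b), $f_1/f_2=(1-h_2)/(1-h_1)\to1$, so $\theta_{T1}=\theta_{T2}$ by (C1). Likewise (C2a) gives $\theta_{C1}=\theta_{C2}$.

For two vectors with the same marginal parameters, (\ref{key}) reduces to $f_1(h_1-h_2)\equiv0$, and similarly for its counterpart. Such vectors are thus equivalent exactly when both functions in (C3) vanish identically. \hfill $\Box$
\vspace*{.5cm}

\noindent
{\bf Proof of Theorem \ref{counter}.} In both models $g$ is not identically zero, vanishes on the boundary of the unit square, and has a continuous mixed derivative $g_{uv}$ with $|g_{uv}|\le3$. Indeed, in (i) we have $g_{uv}=-b'(u)b'(1-v)$, where $b'(u)=(1-3u)(1-9u)\in[-1/3,1]$ for $u\le1/3$, and $b=b'=0$ on $[1/3,1]$. In (ii), with $p(u)=u(1-u)$,
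$$ g_{uv}=p'(u)p'(v)(u-v)^2+2\{p(u)p'(v)-p'(u)p(v)\}(u-v)-2p(u)p(v), $$
and $0\le p\le1/4$, $|p'|\le1$ give $|g_{uv}|\le1+1+1/8$. Hence the $\C_\theta$ are distinct copulas with densities $1+\theta g_{uv}\in(0,2)$.

Integrating the density gives $h_{C|T,\theta}(v|u)\le2v$ and $1-h_{C|T,\theta}(v|u)\le2(1-v)$, and similarly for $h_{T|C,\theta}$. Along the curve both functions therefore tend to $0$ as $t\to0$ and to $1$ as $t\to\infty$, so (C2) holds. Exponential densities satisfy (C1), since their ratio is $(\lambda_1/\lambda_2)e^{-(\lambda_1-\lambda_2)t}$.

By (\ref{dens}) it remains to show that the gradient of $g$ vanishes at every $(u_t,v_t)$. In (i),
$$ 1-v_t=(1-u_t)^{\lambda_C/\lambda_T}\ge(1-u_t)^2\ge1-2u_t. $$
So one of $u_t$ and $1-v_t$ lies in $[1/3,1]$, where $b=b'=0$. In (ii), $\theta_T=\theta_C$ gives $u_t=v_t$, and $g$ contains the factor $(u-v)^2$. \hfill $\Box$
\vspace*{.5cm}

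\noindent
{\bf Proof of Lemma \ref{rolle}.} Fix $t>0$. Put $u=F_{T,\theta_{T1}}(t)$, $v_j=F_{C,\theta_{Cj}}(t)$ and
$$ D(s)=\{v_1-\C_{\theta_1}(s,v_1)\}-\{v_2-\C_{\theta_2}(s,v_2)\}, \qquad 0\le s\le1. $$
Then $D'(s)=h_{C|T,\theta_2}(v_2|s)-h_{C|T,\theta_1}(v_1|s)$ on $(0,1)$, and $D(1)=0$. Also $D(u)=0$, because at $s=u$ each bracket equals $P(C\le t<T)=P(Y\le t)-u$, which is the same under $\al_1$ and $\al_2$.

Choose $t$ with $f_{T,\theta_{T1}}(t)>0$. Then (\ref{key}) gives $D'(u)=0$, and Rolle's theorem gives a second zero of $D'$ in $(u,1)$. By (C4), $\theta_1=\theta_2$.

Now let $t$ be arbitrary. Since $\theta_1=\theta_2$, the derivative $D'$ does not change sign. So $D$, and with it $D'$, vanishes on $(u,1)$, and (C4) gives $v_1=v_2$. \hfill $\Box$
\vspace*{.5cm}

\noindent
{\bf Proof of Theorem \ref{four}.} Assume for the moment that (C4) holds, and let $\al_1$ and $\al_2$ be equivalent. Under (C2b), dividing in (\ref{key}) gives $\theta_{T1}=\theta_{T2}$ as before. Lemma \ref{rolle} then gives $\theta_1=\theta_2$ and $F_{C,\theta_{C1}}=F_{C,\theta_{C2}}$, whence $\theta_{C1}=\theta_{C2}$ by (C1). Under (C2a) we interchange $T$ and $C$, which is allowed because the four copulas are symmetric.

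To check (C4), write $h=h_{C|T,\theta}(v|s)$. In each formula below $h$ lies in $(0,1)$ and is strictly increasing in $v$, so only the case $\theta_1\neq\theta_2$ needs attention. For the Frank and Gaussian copulas we have, respectively,
\begin{align} \label{frank}
\log\frac{h}{1-h}=-\theta s+\log\frac{1-e^{-\theta v}}{e^{-\theta v}-e^{-\theta}}, \qquad
\Phi^{-1}(h)=\frac{\Phi^{-1}(v)-\theta\,\Phi^{-1}(s)}{\sqrt{1-\theta^2}}.
\end{align}
These are straight lines in $s$ and in $\Phi^{-1}(s)$, with slopes that determine $\theta$. Lines with different slopes meet at most once.

For the other two families we show that, wherever two curves meet, their slopes are strictly ordered by $\theta$. This suffices, because a differentiable function on an interval whose derivative is negative at each of its zeros has at most one zero.

For the Clayton copula, $h=\{1+s^\theta(v^{-\theta}-1)\}^{-(1+\theta)/\theta}$, so that
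$$ -\frac{\partial\log h}{\partial\log s}=(1+\theta)\big(1-h^{\theta/(1+\theta)}\big). $$
For fixed $h\in(0,1)$ both factors are positive and strictly increasing in $\theta$.

For the Gumbel copula put $x=-\log s$, $r=\{x^\theta+(-\log v)^\theta\}^{1/\theta}$, $z=\log(r/x)>0$ and $m=(\theta-1)z\ge0$. Then $\partial r/\partial x=e^{-m}$ and $\partial z/\partial x=-(1-e^{-m-z})/x$, and hence
$$ -\log h=x(e^z-1)+m, \qquad \frac{\partial\log h}{\partial x}=1-e^{-m}+\frac mx\cdot\frac{1-e^{-m-z}}{z}. $$
For fixed $x$ and $h$, the first formula shows that a larger $\theta$ forces a smaller $z$, and therefore a larger $m$. The slope in the second formula is strictly increasing in $m$. It is nonincreasing in $z$, since $(1-e^{-m-z})/z=(1-e^{-m})/z+e^{-m}(1-e^{-z})/z$. So it is strictly increasing in $\theta$. \hfill $\Box$
\vspace*{.5cm}

\noindent
{\bf Proof of Theorem \ref{clay}.} We have $P(\Delta=0\,|\,Y\le t)\le v_t/u_t$ and $P(\Delta=1\,|\,Y\le t)\le u_t/v_t$. The distribution of $(Y,\Delta)$ thus reveals which of the two ratios tends to $0$, and equivalent vectors $\al_1,\al_2$ fall under the same case. By symmetry, let $v_t/u_t\to0$ for both. Then, under both vectors,
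$$ h_{C|T,\theta}(v_t|u_t)=\{\C_\theta(u_t,v_t)/u_t\}^{1+\theta}\le(v_t/u_t)^{1+\theta}\to0 \qquad \mbox{as } t\to0. $$
Now (\ref{key}) and (C1) give $\theta_{T1}=\theta_{T2}$. Since the Clayton family satisfies (C4), Lemma \ref{rolle} and (C1) give $\theta_1=\theta_2$ and $\theta_{C1}=\theta_{C2}$. \hfill $\Box$

\end{document}
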